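\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Ratios for the circular $\beta$-ensembles]
{Dual integrals and ratios of random characteristic polynomials
for the circular $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For the circular $\beta$-ensemble of $N$ points we average a product
of characteristic polynomials divided by $(\beta/2)$-th powers of
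characteristic polynomials, with singularities on both sides of the
unit circle. The result is a sum over
$\mathrm S_{p+q}/(\mathrm S_p\times\mathrm S_q)$ of Euler-type
integrals of elementary functions, whose dimension does not depend on
$N$. It holds for every $\beta>0$. At $\beta=2$ the integrals reduce
to point evaluations, and one recovers the ratios theorem of Conrey,
Farmer and Zirnbauer in its full range of $N$.

The formula comes from a duality in which the factors on one side of
the circle are replaced by an arbitrary analytic function. As an
application we compute the microscopic limit of the averages.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\beta>0$, and let $z_1,\dots,z_N$ be random points of the unit
circle $\T$ with joint density proportional to
$\prod_{i<j}|z_i-z_j|^\beta$. This is the circular $\beta$-ensemble.
We write $\E$ for its expectation and put
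$U=\mathrm{diag}(z_1,\dots,z_N)$. Our subject is the average of a
product of ratios of the polynomials $\Det(1-xU)$ and
$\Det(1-x\bar U)$, and our aim is an exact formula in which $N$ is
only a parameter.

For $\beta=2$ the $z_i$ are the eigenvalues of a Haar-distributed
unitary matrix, and such a formula is the main theorem of Conrey,
Farmer and Zirnbauer \cite{CFZ}. It is a finite sum over cosets of a
symmetric group, valid down to $N=1$, and it is the model for the
ratios conjectures for $L$-functions \cite{CFZ2}. Their proof
identifies the average with a character of a Lie superalgebra. Other
proofs use determinants \cite{CFS} or Schur functions \cite{BG}.

These tools are tied to special values of $\beta$. For general
$\beta$, with denominators on both sides of the circle, the average
has been expressed by Matsumoto \cite{Mat} as an infinite series over
partitions. The sum over cosets is not visible in that series. We show
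that it is nevertheless present for every $\beta$: each term of the
$\beta=2$ formula has only to be integrated against an explicit kernel.

\subsection{Statement of result}

Throughout, $\theta=\beta/2$ and $\alpha=2/\beta$, and non-integer
powers are principal values. In particular $\Det(1-aU)^\theta$ means
$\prod_i(1-az_i)^\theta$. Fix integers $p,q,p',q'\ge0$. Let
$x_1,\dots,x_{p+q}$ be non-zero complex numbers, and let
$a_1,\dots,a_{p'}$ and $y_1,\dots,y_{q'}$ lie in the open unit disc,
with $y_b\ne0$. The quantity to be computed is
\begin{equation}\label{chi}
 \chi=\E\;\frac{\prod_{j=1}^{p}\Det(1-x_jU)\,
 \prod_{l=p+1}^{p+q}\Det(x_l-\bar U)}
 {\prod_{i=1}^{p'}\Det(1-a_iU)^{\theta}\,
 \prod_{b=1}^{q'}\Det(1-y_b\bar U)^{\theta}}\;.
\end{equation}
We call the parameters \emph{generic} if the $x_k$ have distinct
arguments, the $y_b$ have distinct arguments, and no product $x_ky_b$
lies in $[1,\infty)$.

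The cosets of $\mathrm S_p\times\mathrm S_q$ in $\mathrm S_{p+q}$
correspond to the subsets $S\subset\{1,\dots,p+q\}$ with $|S|=q$.
Given $S$, let $l,l'$ run over $S$, let $j$ run over its complement,
and let $1\le i\le p'$ and $1\le b,d\le q'$. For variables $w=(w_l)$
and $v=(v_b)$ put
\begin{align*}
 Z_S(w,v)&=\frac{\prod_{i,l}(1-a_i/w_l)\,\prod_{j,b}(1-x_jv_b)}
 {\prod_{j,l}(1-x_j/w_l)^{\alpha}\,\prod_{i,b}(1-a_iv_b)^{\theta}}\;,\\
 K_S(w,v)&=\prod_{l\ne l'}
 \frac{(1-w_{l'}/w_l)^{\alpha}}{(1-x_{l'}/w_l)^{\alpha}}\;
 \prod_{b\ne d}\frac{(1-v_d/v_b)^{\theta}}{(1-y_d/v_b)^{\theta}}\;
 \prod_{l,b}\frac{(1-x_lv_b)(1-y_bw_l)}{(1-w_lv_b)^2}\;.
\end{align*}
Note that $K_S(x_S,y)=1$, where $x_S=(x_l)_{l\in S}$.

Let $\mathcal L$ be a thin loop which starts at $0$, passes
counterclockwise around the interval $(0,1]$, and returns to $0$. For
$\kappa>0$ define
\[
 d\nu_{\omega,\kappa}(t)=t^{\omega}(1-1/t)^{-\kappa}\frac{dt}{2\pi\ii t}
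 \quad(t\in\mathcal L),\qquad
 C_k(\omega,\kappa)=\prod_{i=1}^k
 \frac{\Gamma(\omega+i\kappa)}{\Gamma(\kappa)\,\Gamma(\omega+1+(i-1)\kappa)}\;.
\]

\begin{thm}\label{main}
Let $\beta>0$ and $N\ge1$, and assume that
\begin{equation}\label{range}
 (p'-N)\,\theta<p+1,\qquad (q'-N)\,\theta<q+\min(1,\theta).
\end{equation}
Put $M=(N-q')\theta+q$. Then for generic parameters
\begin{equation}\label{formula}
 \chi=\sum_{|S|=q}
 \frac{\prod_{l\in S}x_l^{N}}{C_q(N,\alpha)\,C_{q'}(M,\theta)}
 \int_{\mathcal L^{q+q'}}K_S(w,v)\,Z_S(w,v)
 \prod_{l\in S}d\nu_{N,\alpha}(s_l)\prod_{b=1}^{q'}d\nu_{M,\theta}(t_b),
\end{equation}
where $w_l=s_lx_l$ and $v_b=t_by_b$. The integrals converge absolutely.
\end{thm}

\begin{rem}
For $\kappa=1$, integration against $\nu_{\omega,\kappa}$ is
evaluation at $t=1$, and $C_k(\omega,1)=1$. Hence for $\beta=2$ the
theorem says that
\[
 \chi=\sum\nolimits_{S}Z_S(x_S,y)\prod\nolimits_{l\in S}x_l^N
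 \qquad(p'\le p+N,\ \ q'\le q+N).
\]
This is Cor.~1.2 of \cite{CFZ}, with the same range, and the case
$p'=p$, $q'=q$ is their Thm.~1.1. For other integers $\kappa$ the loop
integral is a derivative of order $\kappa-1$ at $t=1$. For $\kappa<1$
it is an integral over $(0,1)$ against the beta weight
$\pi^{-1}\sin(\pi\kappa)\,t^{\omega+\kappa-1}(1-t)^{-\kappa}dt$.
\end{rem}

Since $N$ occurs in the integrals only as an exponent, it can be sent
to infinity. For the microscopic limit put
\begin{equation}\label{scaling}
 x_k=\ee^{\hat x_k/N},\quad a_i=\ee^{\hat a_i/N},\quad
 y_b=\ee^{\hat y_b/N},\quad s_l=\ee^{\sigma_l/N},\quad t_b=\ee^{\tau_b/N}.
\end{equation}
Every factor of $K_SZ_S$ is then a power of some $1-\ee^{X/N}$, with
$X$ independent of $N$. Let $F_S(\sigma,\tau)$ be the function
obtained by writing $-X$ in place of each $1-\ee^{X/N}$. Let
$\mathcal H$ be the counterclockwise Hankel contour at a small fixed
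distance from $(-\infty,0]$.

\begin{cor}\label{limit}
Let $\beta>0$ and $N\to\infty$.

{\rm(a)} For fixed generic parameters,
$\chi=\sum_S\big(Z_S(x_S,y)+O(N^{-1})\big)\prod_{l\in S}x_l^N$.

{\rm(b)} In \eqref{scaling} let $\Re\hat a_i<0$ and $\Re\hat y_b<0$.
Suppose that the $\Im\hat x_k$ are distinct, the $\Im\hat y_b$ are
distinct, and $\hat x_k+\hat y_b\notin[0,\infty)$. Then
$N^{-\alpha(p-\theta p')(q-\theta q')}\chi$ converges to
\[
 \sum_{|S|=q}\ee^{\sum_{l\in S}\hat x_l}\int_{\mathcal H^{q+q'}}F_S(\sigma,\tau)
 \prod_{l\in S}\frac{\Gamma(\alpha)\,\ee^{\sigma_l}\,d\sigma_l}
 {2\pi\ii\,\sigma_l^{\alpha}}\;
 \prod_{b=1}^{q'}\frac{\Gamma(\theta)\,\theta^{1-\theta}\,
 \ee^{\theta\tau_b}\,d\tau_b}{2\pi\ii\,\tau_b^{\theta}}\;.
\]
\end{cor}

\subsubsection{Compact and non-compact sectors}

When $p'=q'=0$, the average is a multiple of a Jack polynomial of
rectangular shape \cite{Mat0}, and \eqref{formula} splits it into
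$\binom{p+q}{q}$ oscillating parts. When $p=q=0$ there is a single
term. For example, $p'=q'=1$ then gives
\[
 \chi={}_2F_1(\theta,N\theta;N\theta+1-\theta;a_1y_1).
\]
Thus the product form of the terms at $\beta=2$ cannot persist in
general.

\subsubsection{Range of validity}

Condition \eqref{range} holds for \emph{all} $N\ge1$ if
$\theta p'\le p$ and $\theta q'\le q$, that is, if on each side of the
circle the total exponent of the denominator is at most that of the
numerator. The remaining cases reduce to this one. Indeed, the means
of $\Det(1-xU)$ and of $x^{-N}\Det(x-\bar U)$ over the $N+1$ roots $x$
of an equation $x^{N+1}=c\neq0$ are both equal to $1$. So $p$ and $q$
can be raised at the cost of a finite sum.

Non-generic parameters are reached by continuity of $\chi$. If
$\theta=k/n$ is rational, then
$\Det^{-1}=\Det^{k-1}/(\Det^{\theta})^{n}$, so every ordinary ratio is
such a limit of \eqref{formula}. For irrational $\beta$ we do not
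obtain ordinary ratios with denominators on both sides: on one side
the exponents must have the form shown in \eqref{chi}.

\subsubsection{Other approaches}

The closest earlier work is \cite{Mat}. It treats the same average,
expressing it by sums of super-Jack polynomials and by a
hyperdeterminant. It also gives a duality between $\beta$ and
$4/\beta$ when all denominators lie on one side of the circle; this is
essentially the case $m=0$ of Thm.~\ref{dual} below. Desrosiers and
Liu \cite{DL} write ratios with the same exponents as
super-hypergeometric series. Dualities for products alone, or for
reciprocals alone, are found in \cite{Des,FK} and in the survey
\cite{For}.

For $\beta=1,4$ and integer powers there are Pfaffian formulas
\cite{BS}. For half-integer powers at $\beta=1$, a few cases of the
Gaussian analogue were evaluated at large $N$ in \cite{FN};
Thm.~\ref{main} allows any number of square roots in the denominator.
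The recent Fisher--Hartwig theorem of \cite{CMNN} concerns real powers
of $|\Det(1-xU)|$ with $|x|=1$ and is asymptotic. We know of no earlier
formula for \eqref{chi} at general $\beta$, with numerators and with
denominators on both sides, as a finite sum of integrals of fixed
dimension.

\subsection{The general object}

Since $\Det(x-\bar U)=\prod_i(-z_i)^{-1}(1-xz_i)$, all factors of
\eqref{chi} except the last group can be collected in one analytic
function $G$. The special form of $G$ turns out to be irrelevant.

By a \emph{contour} we mean a set
$\mathcal C=\{\rho(\phi)\ee^{\ii\phi}:\rho(\phi)>0\}$, oriented by
increasing $\phi$, where the \emph{profile} $\rho\ge0$ is continuous,
piecewise linear and $2\pi$-periodic. It \emph{encloses} $y\ne0$ if
$\rho(\arg y)>|y|$. It is \emph{pinned} if $\rho(\pi)=0$, so that it
avoids the negative real axis. On $\mathcal C^k$ put
\[
 d\mu_\kappa(v)=\frac1{k!}\prod_{b\ne d}(1-v_b/v_d)^{\kappa}
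 \prod_{b=1}^k\frac{dv_b}{2\pi\ii v_b}\;.
\]
Distinct points of a contour have distinct arguments, so the powers
are well defined. On $\T^N$ the measure $d\mu_\theta$ is proportional
to the law of the ensemble.

\begin{thm}\label{dual}
Let $q,m\ge0$ and $N\geq1$ be integers with
$M:=(N-m)\theta+q>-\min(1,\theta)$. Let $G=\ee^{g}$, where $g$ is
holomorphic near the closed unit disc and $g(0)=0$, and let
$G^{-\alpha}=\ee^{-\alpha g}$. Let $\mathcal C$ be a pinned contour in
the open unit disc which encloses $y_1,\dots,y_m$. Then
\begin{multline}\label{duality}
 \E\prod_{i=1}^N\frac{z_i^{-q}\,G(z_i)}{\prod_{b}(1-y_b/z_i)^{\theta}}
 =\frac{(-1)^{Nq}\prod_by_b^{-M}}{C_q(N,\alpha)\,C_m(M,\theta)}
 \int_{\mathcal C^m}d\mu_\theta(v)\int_{\T^q}d\mu_\alpha(u)\\
 \times\prod_{b}\frac{v_b^{M}\,G(v_b)}{\prod_d(1-y_d/v_b)^{\theta}}\;
 \prod_{c}u_c^{-N}G(u_c)^{-\alpha}\;
 \prod_{b,c}\frac{1-y_b/u_c}{(1-v_b/u_c)^2}\;.
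\end{multline}
\end{thm}

Here the $y_b$ may coincide. The requirement that they avoid the
negative axis can always be met by a rotation.

\subsection{Outline of strategy}

As in \cite{CFZ}, we characterize the average by three properties, one
of which is a differential equation, and then show that there is at
most one solution. The properties are as follows.
\begin{itemize}
\item[A.] It is a sum of homogeneous symmetric polynomials in $y$.
\item[B.] Its term of degree zero is $\E\prod_i z_i^{-q}G(z_i)$.
\item[C.] It satisfies a second-order equation in $y$ and the Taylor
coefficients of $g$.
\end{itemize}
Both sides of \eqref{duality} have property C because both are Coulomb
gas integrals, with exponents at the origin that differ by the
reflection $M\to-M$. Thm.~\ref{main} follows by breaking the contours
into thin loops.

Several ideas here are borrowed. Integrals with two species of
variables are those of Dotsenko and Fateev \cite{DF}. The same
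couplings occur in the limiting correlation functions at rational
$\beta$ \cite{Ha,Ok} and in the scalar product for super-Jack
polynomials \cite{AHL}. The differential equation is of the type found
in \cite{BPZ}, and deriving such equations by integration by parts
follows \cite{Kan,DL}.

Sect.~\ref{background} collects the tools and Sect.~\ref{determination}
proves the results. The proof of one proposition on contour integrals
is postponed to Sect.~\ref{contours}.

\section{Background on Jack polynomials and contour integrals}
\label{background}

\subsection{Jack polynomials}

Let $P_\lambda=P^\kappa_\lambda$ be the monic Jack symmetric function
with Macdonald's parameter $1/\kappa$. It is homogeneous of degree
$|\lambda|$ and vanishes in fewer variables than $\lambda$ has parts.
The $P_\lambda$ with at most $k$ parts form a basis of the symmetric
polynomials in $k$ variables, and there
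$P_{\lambda+(1^k)}=v_1\cdots v_kP_\lambda$. We use the following facts
from \cite[Ch.~VI, \S\S4, 5, 10]{Mac}.

Write $\mathsf p_n$ for the power sums, and let $X$ be any
specialization of them. There are constants
$\mathsf b_\lambda^\kappa>0$ with
$\mathsf b^\kappa_\lambda\mathsf b^{1/\kappa}_{\lambda'}=1$, where
$\lambda'$ is the conjugate partition, such that degree by degree
\begin{align}
 \exp\Big(\kappa\sum\nolimits_n\mathsf p_n(X)\mathsf p_n(v)/n\Big)
 &=\sum\nolimits_\lambda\mathsf b^\kappa_\lambda\,
 P^\kappa_\lambda(X)P^\kappa_\lambda(v),\label{cauchy}\\
 \exp\Big(-\sum\nolimits_n\mathsf p_n(X)\mathsf p_n(u)/n\Big)
 &=\sum\nolimits_\lambda(-1)^{|\lambda|}
 P^\kappa_\lambda(X)P^{1/\kappa}_{\lambda'}(u).\label{dualcauchy}
\end{align}
For partitions $\lambda,\eta$ with at most $k$ parts one has
\begin{equation}\label{orth}
 \mathsf b_\lambda\int_{\T^k}P_\lambda(v)P_\eta(v^{-1})\,d\mu_\kappa(v)
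 =\delta_{\lambda\eta}\,c_\lambda(0),
\end{equation}
where
\[
 c_\lambda(\omega)=\prod_{i=1}^k
 \frac{\Gamma(\omega+\lambda_i+(k-i+1)\kappa)}
 {\Gamma(\kappa)\,\Gamma(\omega+\lambda_i+1+(k-i)\kappa)}\;.
\]
Note that $c_\emptyset(\omega)=C_k(\omega,\kappa)$. Finally, with
$D_b=v_b\,\partial/\partial v_b$,
\begin{equation}\label{eigen}
 \Big(\sum_bD_b^2+\kappa\sum_{b<d}\frac{v_b+v_d}{v_b-v_d}(D_b-D_d)\Big)P_\lambda
 =\Big(\sum_b\lambda_b^2+\kappa\sum_{b<d}(\lambda_b-\lambda_d)\Big)P_\lambda\,.
\end{equation}

\begin{lem}[cf.\ \cite{Mat}]\label{rect}
Thm.~\ref{dual} holds for $m=0$.
\end{lem}

\begin{proof}
Write $g(z)=\sum g_nz^n$ and define $X$ by
$\mathsf p_n(X)=\alpha ng_n$. Let $\lambda=(q^N)$. Then
$P^\theta_\lambda(z)=\prod z_i^q$ has modulus one on $\T^N$, so
\eqref{cauchy} and orthogonality give
\[
 \E\prod\nolimits_iz_i^{-q}G(z_i)=\mathsf b^\theta_\lambda P^\theta_\lambda(X).
\]
Likewise $P^\alpha_{\lambda'}(u)=\prod u_c^N$, and \eqref{dualcauchy}
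with \eqref{orth} gives
\[
 \int_{\T^q}\prod\nolimits_cu_c^{-N}G(u_c)^{-\alpha}\,d\mu_\alpha
 =(-1)^{Nq}P^\theta_\lambda(X)\,C_q(N,\alpha)/\mathsf b^\alpha_{\lambda'}\,.
\]
Now use $\mathsf b^\theta_\lambda\mathsf b^\alpha_{\lambda'}=1$.
\end{proof}

\subsection{Integrals over pinned contours}

Let $k,\ell\ge1$, $\kappa>0$ and $\omega\in\C$, and assume that
\begin{equation}\label{delta}
 \delta:=\Re\omega+(\ell-k+1)\kappa>0 .
\end{equation}
Let $y_1,\dots,y_\ell\in\C\setminus(-\infty,0]$ and $R>\max|y_d|$. Let
$h$ be symmetric and holomorphic in the polydisc
$|v_1|,\dots,|v_k|<R$. For a pinned contour $\mathcal C$ in $|v|<R$
which encloses all the $y_d$, put
\[
 J[h]=\int_{\mathcal C^k}h(v)\prod_{b=1}^k
 \frac{v_b^{\omega}}{\prod_{d=1}^\ell(1-y_d/v_b)^{\kappa}}\,d\mu_\kappa(v)
 =:\int_{\mathcal C^k}F(v)\,dv_1\cdots dv_k\,.
\]

\begin{prop}\label{J}
{\rm(a)} $J[h]$ converges absolutely and does not depend on
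$\mathcal C$. If $\omega$ is an integer, $\mathcal C$ need not be
pinned. If $\xi$ is holomorphic near $\mathcal C\cup\{0\}$ and
$\xi(0)=0$, then $\partial_{v_b}\big(\xi(v_b)F\big)$ is integrable and
has integral zero.

{\rm(b)} Let $\lambda$ have at most $k$ parts. If $\ell=k$ then
$J[P_\lambda]=c_\lambda(\omega)\,P_\lambda(y)\prod_dy_d^{\omega}$. If
$\ell<k$ then $J[P_\lambda]=0$.

{\rm(c)} If $\ell\ge k$ and the $y_d$ have distinct arguments, then
\[
 J[h]=\sum_{\substack{S\subset\{1,\dots,\ell\}\\|S|=k}}
 \int_{\mathcal L^k}h(v)\prod_{d\in S}y_d^{\omega}\,
 \frac{\prod_{e\in S\setminus\{d\}}(1-v_e/v_d)^{\kappa}}
 {\prod_{1\le e\le\ell,\,e\ne d}(1-y_e/v_d)^{\kappa}}\,
 d\nu_{\omega,\kappa}(t_d),\qquad v_d=t_dy_d\,.
\]
\end{prop}

\section{Determination of the average}\label{determination}

We first prove Thm.~\ref{dual}, for $m\ge1$. Both sides of
\eqref{duality} are continuous under uniform convergence of $g$ on the
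closed disc. We may therefore assume that $g(z)=\sum_{n\le n_0}g_nz^n$
is a polynomial, and we regard the $g_n$ as variables. Fix
$\mathcal C$, and let $\mathcal O$ be the set of $y\in\C^m$ all of
whose entries are enclosed by $\mathcal C$. This set is open, and it
is stable under $y\mapsto ry$ for $0<r\le1$.

The left and right sides of \eqref{duality} are holomorphic functions
$\Psi^L$ and $\Psi^R$ on $\mathcal O\times\C^{n_0}$. For $\Psi^R$,
note that \eqref{delta} reads $M+\theta>0$, and that $C_m(M,\theta)$
is finite and non-zero because $M>-\min(1,\theta)$.

\subsection{Homogeneous expansion}

\begin{lem}\label{AB}
Each of $\Psi^L,\Psi^R$ is a locally uniformly convergent sum
$\sum_{j\ge0}\Psi_j$, where $\Psi_j$ is a symmetric polynomial in $y$,
homogeneous of degree $j$, with coefficients entire in the $g_n$.
Moreover $\Psi^L_0=\Psi^R_0$.
\end{lem}

\begin{proof}
For $\Psi^L$ this is the Taylor expansion in $y$. For $\Psi^R$
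consider
\[
 H(v,y)=\prod_bG(v_b)\int_{\T^q}\prod_cu_c^{-N}G(u_c)^{-\alpha}
 \prod_{b,c}\frac{1-y_b/u_c}{(1-v_b/u_c)^2}\,d\mu_\alpha(u).
\]
This function is holomorphic for $|v_b|<1$, polynomial in $y$, and
symmetric in $v$ and in $y$ separately. Its expansion $H=\sum H_j$ by
total degree in $(v,y)$ converges uniformly on
$\mathcal C^m\times\mathcal O$, locally uniformly in the $g_n$, and
may be integrated term by term.

By Prop.~\ref{J}(b) with $k=\ell=m$, $\kappa=\theta$ and $\omega=M$,
the function $\prod y_b^{-M}J[H_j]$ is a symmetric polynomial,
homogeneous of degree $j$. For $j=0$ it equals $C_m(M,\theta)H(0,0)$.
Hence $\Psi^R_0=(-1)^{Nq}H(0,0)/C_q(N,\alpha)$, which is $\Psi_0^L$ by
Lem.~\ref{rect}.
\end{proof}

\subsection{Differential equations}

Put $D_b=y_b\,\partial/\partial y_b$ and $T(z)=zg'(z)$.

\begin{prop}\label{pde}
Where the $y_b$ are distinct, both $\Psi^L$ and $\Psi^R$ satisfy, for
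each $b$,
\begin{multline}\label{eq:pde}
 \Big(D_b(D_b+M)+\theta\sum_{d\ne b}\frac{y_b}{y_b-y_d}(D_b-D_d)\Big)\Psi\\
 =\Big(T(y_b)(D_b+N\theta)+\theta\sum_{j,n\ge1}(j+n)\,g_{j+n}\,y_b^{n}\,
 \frac{\partial}{\partial g_j}\Big)\Psi .
\end{multline}
\end{prop}

\begin{proof}
Consider variables $\zeta_i$ with charges $e_i\in\{1,-\alpha\}$, total
charge $Q=\sum e_i$, and
\[
 \Omega=\prod_{i<i'}(\zeta_i-\zeta_{i'})^{2\theta e_ie_{i'}}
 \prod_iW(\zeta_i)^{e_i},\qquad
 W(\zeta)=\zeta^{\gamma}\,G(\zeta)\prod_d(\zeta-y_d)^{-\theta}.
\]
Up to locally constant factors, both of our integrands, taken with
respect to $\prod d\zeta_i$, have this form.

For $\Psi^L$ the variables are the $z_i$, with charge $1$. Counting
powers of $z_i$ gives
\[
 \gamma=-q-1-(N-1)\theta+m\theta=\theta-1-M,\qquad Q=N.
\]
For $\Psi^R\prod y_b^M$ the $v_b$ have charge $1$ and the $u_c$ have
charge $-\alpha$. The power of $v_b$ is $M-1-(m-1)\theta+m\theta$, and
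that of $u_c$ is $-N-1-(q-1)\alpha+m=-\alpha(\theta-1+M)$. Thus
\[
 \gamma=\theta-1+M,\qquad \theta Q=m\theta-q=N\theta-M.
\]

Let $\xi(\zeta)=y_b\zeta/(\zeta-y_b)$. In both cases
$\sum_i\partial_{\zeta_i}(\xi(\zeta_i)\Omega)$ has integral zero. For
the $v_b$ this is Prop.~\ref{J}(a). For variables on $\T$ it holds
because $|\zeta_i-\zeta_{i'}|^{2\kappa}$ is absolutely continuous for
$\kappa>0$.

Both charges satisfy $1-\theta e_i^2=(1-\theta)e_i$. With
\[
 A_d=\sum_i\frac{e_i\,y_d}{\zeta_i-y_d},\qquad
 B=\sum_i\frac{e_i\,y_b^2}{(\zeta_i-y_b)^2},
\]
it follows that
\begin{equation}\label{ward}
 \Omega^{-1}\sum_i\partial_{\zeta_i}\big(\xi(\zeta_i)\Omega\big)
 =-\theta A_b^2-(1-\theta)B+\sum_ie_i\,\xi(\zeta_i)\frac{W'}{W}(\zeta_i).
\end{equation}
The last sum is evaluated by means of
\begin{align*}
 \frac{\xi(\zeta)}{\zeta-y_b}&=\frac{y_b}{\zeta-y_b}+\frac{y_b^2}{(\zeta-y_b)^2}\;,\\
 \frac{\xi(\zeta)}{\zeta-y_d}&=\frac{y_b}{y_b-y_d}
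 \Big(\frac{y_b}{\zeta-y_b}-\frac{y_d}{\zeta-y_d}\Big)\qquad(d\ne b),\\
 \xi(\zeta)g'(\zeta)&=T(y_b)\Big(1+\frac{y_b}{\zeta-y_b}\Big)
 +\sum_{j,n\ge1}(j+n)\,g_{j+n}\,y_b^n\zeta^j .
\end{align*}
Then \eqref{ward} becomes
\begin{multline*}
 -\theta A_b^2-B+(\gamma-\theta)A_b
 -\theta\sum_{d\ne b}\frac{y_b}{y_b-y_d}(A_b-A_d)\\
 +T(y_b)(A_b+Q)+\sum_{j,n\ge1}(j+n)\,g_{j+n}\,y_b^n\sum_ie_i\zeta_i^j .
\end{multline*}
On the other hand,
\[
 D_d\Omega=\theta A_d\Omega,\qquad
 (D_b^2-D_b)\Omega=(\theta^2A_b^2+\theta B)\Omega,\qquad
 \frac{\partial\Omega}{\partial g_j}=\sum_ie_i\zeta_i^j\,\Omega .
\]
Multiply by $-\theta\Omega$ and integrate. We find that $\int\Omega$
satisfies \eqref{eq:pde} with $M$ replaced by $\theta-1-\gamma$ and
$N$ replaced by $Q$.

For $\Psi^L$ this is the claim. For $\Psi^R\prod y_b^M$ it is the
equation with $D_b(D_b-M)$ on the left and $D_b+N\theta-M$ on the
right. Removing the factor $\prod y_b^M$ replaces every $D_d$ by
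$D_d+M$, which again gives \eqref{eq:pde}.
\end{proof}

\subsection{Uniqueness of the solution}

\begin{proof}[Proof of Thm.~\ref{dual}]
Suppose that $\Phi=\Psi^L-\Psi^R$ is not zero, and let $\Phi_j$ be its
first non-zero homogeneous component. By Lem.~\ref{AB}, $j\ge1$. The
operator on the left of \eqref{eq:pde} preserves the degree in $y$,
while every term on the right raises it. Sum \eqref{eq:pde} over $b$,
evaluate at $ry$, and compare coefficients of $r^j$. This gives
\[
 \Big(\sum_bD_b(D_b+M)+\theta\sum_{b<d}\frac{y_b+y_d}{y_b-y_d}(D_b-D_d)\Big)
 \Phi_j=0 .
\]
By \eqref{eigen} the operator is diagonal in the basis
$P^\theta_\lambda(y)$, with eigenvalues
\[
 \sum\nolimits_b\lambda_b(\lambda_b+M)
 +\theta\sum\nolimits_{b<d}(\lambda_b-\lambda_d).
\]
Since $M>-1$, these are positive for $\lambda\ne\emptyset$. Hence
$\Phi_j=0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

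The rotation
$(x,a,y)\mapsto(\ee^{\ii\phi}x,\ee^{\ii\phi}a,\ee^{-\ii\phi}y)$
multiplies both sides of \eqref{formula} by $\ee^{\ii Nq\phi}$. So we
may assume that no $x_k$ or $y_b$ is a negative real number. Suppose
first that all $|x_k|<1$, and take $m=q'$ and
\[
 G(z)=\prod_{k=1}^{p+q}(1-x_kz)\prod_{i=1}^{p'}(1-a_iz)^{-\theta}.
\]
Then $(-1)^{Nq}\chi$ is the left side of \eqref{duality}. The second
inequality in \eqref{range} is the hypothesis of Thm.~\ref{dual}.

Substitute $w_c=1/u_c$, which preserves $d\mu_\alpha$ on $\T^q$. We have
\[
 u_c^{-N}G(u_c)^{-\alpha}
 =w_c^{N-p'}\prod_i(w_c-a_i)\prod_k(1-x_k/w_c)^{-\alpha}.
\]
For fixed $v$, the inner integral is therefore $J[h]$ over the unit
circle, with $k=q$, $\ell=p+q$, $\kappa=\alpha$, integer exponent
$\omega=N-p'$, the points $x_k$ in the role of the $y_d$, and
\[
 h(w)=\prod_{i,c}(w_c-a_i)\prod_{b,c}\frac{1-y_bw_c}{(1-v_bw_c)^2}\;.
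\]
This $h$ is holomorphic in a polydisc of radius greater than $1$.
Condition \eqref{delta} reads $N-p'+(p+1)\alpha>0$, which is the first
inequality in \eqref{range}. By Prop.~\ref{J}(a) and (c), the inner
integral is a sum over the subsets $S$ of integrals over
$w_l=s_lx_l$, $s_l\in\mathcal L$.

If $\mathcal L$ is thin then $|w_l|<1$. For fixed $w$ we can thus
apply Prop.~\ref{J}(c) to the $v$-integral, with $k=\ell=q'$,
$\kappa=\theta$, $\omega=M$ and $R=1$. There is only one subset, and
the factor $\prod y_b^M$ cancels. Collecting factors gives
\eqref{formula}, with absolutely convergent integrals.

For general $x$, replace $x$ by $rx$. Since $x_ky_b\notin[1,\infty)$,
we can take $\mathcal L$ so thin that $1-rs\,t\,x_ky_b$ stays away
from zero for $r\in[0,1]$ and for $s,t$ on or inside $\mathcal L$. The
ratios $x_k/x_{k'}$ do not depend on $r$. Hence both sides of
\eqref{formula} are holomorphic in $r$ near $(0,1]$. They agree for
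small $r>0$, and therefore at $r=1$. \qed

\subsection{Proof of Cor.~\ref{limit}}

Condition \eqref{range} holds for large $N$. By Cauchy's theorem in
each variable we may take $s_l=\ee^{\sigma_l/N}$ and
$t_b=\ee^{\tau_b/N}$ with $\sigma_l,\tau_b\in\mathcal H$. Then
\begin{align*}
 d\nu_{N,\alpha}&=N^{\alpha-1}\ee^{\sigma}
 \big(N(1-\ee^{-\sigma/N})\big)^{-\alpha}\frac{d\sigma}{2\pi\ii},\\
 d\nu_{M,\theta}&=N^{\theta-1}\ee^{M\tau/N}
 \big(N(1-\ee^{-\tau/N})\big)^{-\theta}\frac{d\tau}{2\pi\ii}.
\end{align*}
Also $M/N\to\theta$, and Stirling's formula gives
\begin{equation}\label{stirling}
 C_k(\omega,\kappa)=\big(\omega^{\kappa-1}/\Gamma(\kappa)\big)^k
 \big(1+O(1/\omega)\big).
\end{equation}
If $\Im X$ is bounded and $|X|$ is bounded below, then for large $N$
\begin{equation}\label{bounds}
 c\le N\,|1-\ee^{X/N}|\le|X|\,\ee^{|X|/N}
\end{equation}
with a constant $c>0$. So the product of the measures, divided by
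$C_q(N,\alpha)C_{q'}(M,\theta)$, is dominated by a constant times
$\ee^{-c\|(\sigma,\tau)\|}|d\sigma|\,|d\tau|$. It converges pointwise
to the product of the measures in (b).

In case (b), the hypotheses keep $X$ away from $0$ in every factor
with a negative or non-integer exponent, and away from $[0,\infty)$ if
the exponent is not an integer. The exponents in $K_S$ add up to zero.
Those in $Z_S$ add up to
\[
 p'q+pq'-\alpha pq-\theta p'q'=-\alpha(p-\theta p')(q-\theta q').
\]
Hence $N^{-\alpha(p-\theta p')(q-\theta q')}K_SZ_S\to F_S$ pointwise.
By \eqref{bounds} this function is at most a fixed polynomial in
$\|(\sigma,\tau)\|$ times $\ee^{C\|(\sigma,\tau)\|/N}$. Dominated
convergence proves (b).

In case (a), $K_SZ_S=f(\sigma/N,\tau/N)$, where $f$ does not depend on
$N$ and is holomorphic in a tubular neighbourhood of
$(-\infty,0]^{q+q'}$. Its gradient grows at most exponentially there.
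Thus
\[
 K_SZ_S=Z_S(x_S,y)+O\big(N^{-1}\|(\sigma,\tau)\|\,
 \ee^{C\|(\sigma,\tau)\|/N}\big).
\]
The total mass of $\nu_{\omega,\kappa}$ is $C_1(\omega,\kappa)$, by
Prop.~\ref{J}(b). So the normalized product measure has mass
$1+O(1/N)$ by \eqref{stirling}, and (a) follows. \qed

\section{Proof of the contour formulas}\label{contours}

It remains to prove Prop.~\ref{J}.

\subsection{Convergence and deformation}

On $\mathcal C$ the distances $|v-y_d|$ are bounded below. Hence
$|F|\le cF_0$, where
\[
 F_0=\prod_b|v_b|^{\delta-1}\prod_{b<d}|v_b-v_d|^{2\kappa},
 \qquad\text{and}\qquad
 |v_b\,\partial_{v_b}F|\le cF_0\Big(1+\sum_{d\ne b}\frac{|v_b|}{|v_b-v_d|}\Big).
\]
Both bounds are integrable. Away from the origin, $|v_b-v_d|$ is
comparable to the distance between the arguments, and $2\kappa-1>-1$.
Near the origin, $\mathcal C$ consists of finitely many arcs on which
$|dv|$ is comparable to $|d|v||$. There only $\kappa<1/2$ needs
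attention, and we use $|v_b-v_d|\ge\big||v_b|-|v_d|\big|$ together with
\[
 \int_0^1\!\!\int_0^1 r_1^{\delta}\,r_2^{\delta-1}\,
 |r_1-r_2|^{2\kappa-1}\,dr_1\,dr_2<\infty .
\]

As a function of $v_b$, the product $\xi(v_b)F$ is thus absolutely
continuous along each arc of $\mathcal C$, including at the points
$v_b=v_d$. It is $O(|v_b|^\delta)$ at the origin. So its derivative
has integral zero.

Now let $\rho_0,\rho_1$ be two admissible profiles. Then
$\rho_r=(1-r)\rho_0+r\rho_1$ is admissible for $0\le r\le1$. Put
$v_b=\rho_r(\phi_b)\ee^{\ii\phi_b}$. Since $F$ is holomorphic off the
diagonals,
\[
 \partial_r\Big(F\prod_b\partial_{\phi_b}v_b\Big)
 =\sum_b\partial_{\phi_b}\Big(F\,\partial_rv_b\prod_{d\ne b}\partial_{\phi_d}v_d\Big).
\]
For $0<r<1$ the set $\{\rho_r>0\}$ does not depend on $r$, and
$|\partial_rv_b|\le|v_b|/\min(r,1-r)$. By the argument just given, the
right side has integral zero. So $J[h]$ is constant for $0<r<1$.

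It is also continuous at $r=0$ and $r=1$, by dominated convergence.
For $\delta\ge1$ the integrand is bounded, and for $\delta<1$ one uses
\[
 \rho_r^{\delta-1}|\rho_r'|\le
 \rho_0^{\delta-1}|\rho_0'|+\rho_1^{\delta-1}|\rho_1'|.
\]
An arc that shrinks to the origin contributes nothing in the limit,
since $\delta>0$. Pinning was needed only to make $v^\omega$
single-valued. This proves (a).

\subsection{Evaluation on Jack polynomials}

Let $\omega$ be a large positive integer. By (a) we may take for
$\mathcal C$ a circle of radius greater than all $|y_d|$. By
\eqref{cauchy},
\[
 \prod_{b,d}(1-y_d/v_b)^{-\kappa}
 =\sum\nolimits_\eta\mathsf b_\eta P_\eta(y)P_\eta(v^{-1}).
\]
Since $P_\lambda(v)\prod v_b^\omega=P_{\lambda+(\omega^k)}(v)$,
homogeneity and \eqref{orth} give
\[
 J[P_\lambda]=c_\lambda(\omega)\,P_{\lambda+(\omega^k)}(y_1,\dots,y_\ell).
\]
This is (b) for such $\omega$, in both cases.

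To pass to complex $\omega$ we use Carlson's theorem
\cite[\S5.8]{Tit}: a function which is holomorphic in a right
half-plane, is $O(\ee^{A\Re\omega+B|\Im\omega|})$ there with $B<\pi$,
and vanishes at the integers, is zero. Take all $y_d>0$, and choose
$\mathcal C$ in a sector $|\arg v|\le\varepsilon$ with
$k\varepsilon<\pi$. Then $J[P_\lambda]$ satisfies such a bound with
$B=k\varepsilon$. So does the right side of (b), because
$c_\lambda(\omega)$ grows at most polynomially. Hence (b) holds for
$y_d>0$ and large $\Re\omega$.

Both sides of (b) are holomorphic in $\omega$ in the half-plane
\eqref{delta}. By (a) they are also holomorphic in $y$ on
$(\C\setminus(-\infty,0])^\ell$. So (b) holds in general.

\subsection{Splitting into loops}

Let $\mathcal L$ have the profile
$(1+\varepsilon)\max(0,1-|\phi|/\varepsilon)$ for $|\phi|\le\pi$. For
small $\varepsilon$ the loops $y_d\mathcal L$ lie in disjoint sectors,
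and by (a) we may take their union for $\mathcal C$. Divide
$\mathcal C^k$ according to the loop on which each variable lies. The
pieces in which no two variables share a loop give the right side of
(c), each subset $S$ occurring $k!$ times. We show that the other
pieces contribute zero.

Suppose that exactly $j\ge2$ variables lie on $y_d\mathcal L$, and fix
the remaining $k-j$. Let $v$ be on this loop, let $e\ne d$, and let
$v'$ be one of the fixed variables. Then
\begin{align*}
 (1-y_e/v)^{-\kappa}&=\mathrm{const}\cdot v^{\kappa}(1-v/y_e)^{-\kappa},\\
 (1-v/v')^{\kappa}(1-v'/v)^{\kappa}
 &=\mathrm{const}\cdot v^{-\kappa}(1-v/v')^{2\kappa}.
\end{align*}
The last factors on the right are holomorphic near the compact
star-shaped set $\mathcal B$ bounded by the loop, which contains the
origin. So the integral over the $j$ variables is a multiple of an
integral $J[\tilde h]$ in which $(k,\ell,\omega)$ is replaced by
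\[
 \big(j,\;1,\;\omega+(\ell-1-k+j)\kappa\big).
\]
The value of $\delta$ is unchanged, and $\tilde h$ is symmetric and
holomorphic near $\mathcal B^j$.

By Cauchy's formula and Runge's theorem in each variable, $\tilde h$
is a uniform limit of polynomials on $\mathcal B^j$, and these may be
symmetrized. Since $1<j$, part (b) gives $J[\tilde h]=0$. This proves
(c) and completes the proof of Prop.~\ref{J}. \qed

\end{document}
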